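# Constraining general U(1) interactions at the DUNE near detector without a model of the flux spectra or the angular resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing projections for a light $Z'$ in $\nu-e$ scattering at the DUNE Near Detector (ND) rely on a simulated flux and, when they use the electron angle, on an assumed angular resolution. We show that both inputs can be dropped. For a known flavour composition, the neutrino and antineutrino runs obey a sum rule at every recoil energy, valid for two arbitrary flux spectra and any axially symmetric angular response. We prove that a $Z'$ in the contact regime violates the Standard Model sum rule with the same sign at all recoil energies, so that no flux or resolution can hide it. In an idealized benchmark the sum rule retains 99% of the information available with free fluxes. It thereby matches the published bin by bin method, which takes the flux shape and the resolution as known. Including $Z-Z'$ mixing, the statistical reach in the contact regime is $g_X|x_\Phi(x_\Phi+x_H\cos^2\theta_W)|^{1/2}=3.6\times10^{-4}\,m_{Z'}/\mathrm{GeV}$ at 90% C.L. The mixing strengthens the two published chiral benchmarks by a factor of about 1.4. No analysis of the same events can lower the contact limit by more than a further factor of 1.7.

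## I. Introduction

Neutrino masses require physics beyond the Standard Model (SM), and a gauged U(1) is one of the simplest ways to supply it. With family-universal charges and three right-handed neutrinos, the anomaly-free generator is a combination of hypercharge and $B-L$. The scalar that breaks it generates both the seesaw scale and the mass of a neutral boson $Z'$.

Below a GeV such a boson is constrained by neutrino scattering, beam dumps and $e^+e^-$ colliders [1–3]. For $B-L$, the most recent missing-energy limits come from NA64 [4].

The reach of $\nu-e$ scattering at DUNE ND was studied in Refs. [5, 6]. Chakraborty, Das, Goswami and Roy [7] extended it to the general U(1)$_X$ model and described four patterns of interference. They found that binning in $E_e\theta_e^2$ removes the degenerate region of the total rate and improves the $B-L$ bound by a factor of two. Melas, Papoulias and Saoulidou [8] added off-axis data and other Lorentz structures. The fits in Refs. [7, 8] fix the shape of the flux and the angular resolution.

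The first of these assumptions has been relaxed in related work. Ref. [9] uses a full flux covariance to extract $\sin^2\theta_W$. Ref. [10] fits the flux from the electron energy and angle. Rodejohann, Xu and Yaguna [11] leave the flux free in each of eleven energy bins and show that the two beam polarities resolve degeneracies among couplings. These fits still need a resolution function, and their precision depends on it. In Ref. [9] the error on $\sin^2\theta_W$ grows from 1.27% to 2.07% when the resolution goes from zero to $1^\circ$. The comparison of neutrino with antineutrino data, and the use of the inelasticity distribution, are familiar from CHARM II [12].

In this paper we remove both assumptions together. We derive a sum rule from which the two fluxes and the angular response cancel identically. We prove that it has no degenerate region, under conditions stated below, whereas Ref. [7] examined sample points with fixed templates. We then obtain the reach in closed form for all charges, together with a bound on what any other analysis can achieve.

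The gain for $B-L$ lies in the weaker assumptions: its numerical reach is essentially that of Ref. [7]. The numerical gain for $x_H\neq0$ comes from $Z-Z'$ mixing, a known effect [2, 13] that Ref. [7] omits. All our numbers are evaluations of closed formulae with published event counts. We perform no detector simulation.

Section II gives the cross section, and Sec. III lists the experimental assumptions. Section IV contains the sum rule, the proofs and the limits. We conclude in Sec. V.

## II. Neutrino-electron scattering in the U(1)$_X$ model

We use the model of Ref. [7]. The SM fields carry the charge $X=x_HY+x_\Phi(B-L)$, and a singlet of charge $2x_\Phi$ has the expectation value $v_\Phi/\sqrt2$. Since the Higgs doublet is charged under U(1)$_X$, the neutral mass terms are

$$
\tfrac12m_Z^2(Z_\mu-\eta Z'_\mu)^2+\tfrac12m_{Z'}^2Z'^{\,2}_\mu,\qquad \eta=\frac{g_Xx_H}{g_Z},\qquad m_{Z'}=2g_X|x_\Phi|v_\Phi. \tag{1}
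$$

The two fields couple to $g_ZJ_Z$ and $g_XJ_X$, where $J_Z=J_3-s_W^2J_{\rm em}$, $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. Inverting the $2\times2$ propagator at $Q^2=2m_eT$, with $T$ the recoil kinetic energy, gives the exchange term

$$
\frac{g_Z^2J_Z^2}{Q^2+m_Z^2}+\frac{g_X^2(J_X+x_HFJ_Z)^2}{m_{Z'}^2+Q^2(1+\eta^2F)},\qquad F=\frac{m_Z^2}{Q^2+m_Z^2}. \tag{2}
$$

We neglect $\eta^2$ and $Q^2/m_Z^2$. The second current then becomes

$$
J_X+x_HJ_Z=x_\Phi J_{B-L}+x_Hc_W^2J_{\rm em},
$$

which has no axial coupling to the electron [13].

For a neutrino of energy $E$, write $y=T/E$ and $u=1-y$. The cross section is

$$
\frac{d\sigma}{dT}=\frac{2G_F^2m_e}{\pi}\Big[a_1^2+a_2^2u^2-a_1a_2\frac{m_eT}{E^2}\Big]. \tag{3}
$$

In the SM, $(a_1,a_2)=(s_W^2-\frac12,\,s_W^2)$ for $\nu_\mu$ and $(s_W^2+\frac12,\,s_W^2)$ for $\nu_e$. The two entries are interchanged for antineutrinos. We take $s_W^2=0.23$. By Eq. (2), the $Z'$ adds to both entries the same quantity

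$$
\delta(T)=\frac{g_X^2\,q_X}{2\sqrt2G_F(m_{Z'}^2+2m_eT)},\qquad q_X=x_\Phi(x_\Phi+c_W^2x_H). \tag{4}
$$

This has two consequences.

(i) For $x_\Phi\ne0$ the signal vanishes at the chargephobic point $x_H=-x_\Phi/c_W^2$ [14]. It does not vanish at $x_H=-2x_\Phi$, as it would without mixing.

(ii) Only two of the four interference patterns of Ref. [7] occur. For $\nu_\mu$ the interference is proportional to $\delta(T)(-0.27+0.23u^2)$, whose sign is always opposite to that of $q_X$. For $\bar\nu_\mu$ it is proportional to $\delta(T)k(y)$, where $k=-0.04+0.27y(2-y)$ changes sign once, from negative to positive. Since $y|\delta|$ increases with $y$, the integral $\int_{y_0}^1|\delta|\,k\,dy$ is at least a positive multiple of

$$
\int_{y_0}^1\frac{k}{y}\,dy=0.27\Big(\frac32-2y_0+\frac{y_0^2}{2}\Big)-0.04\ln\frac1{y_0}.
$$

This is positive for $4\times10^{-4}\le y_0<1$, which covers a 50 MeV threshold and all $E\le120$ GeV. The interference therefore has opposite signs in the $\nu_\mu$ and $\bar\nu_\mu$ rates.

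## III. Experimental details

This section states what is assumed about the beam and the detector. We label the neutrino and antineutrino modes by $j=+$ and $j=-$.

**Beam:** The exposure-weighted fluxes $\phi_\pm(E)$ are unknown bounded nonnegative functions that vanish above some $E_{\max}$. They need not be related in shape or normalization. The flavour fractions in each mode are taken as known and may depend on energy. We write $f_j(T,E)$ for Eq. (3) averaged over them. The beam is treated as parallel.

**Detector:** The reconstructed electron direction is distributed with axial symmetry about the true one. This distribution is unknown, may have non-Gaussian tails, and may depend on $T$ in any way. It is the same in both modes. The spectra above a threshold $T_{\rm th}$ are assumed to be corrected for efficiency and energy response, with backgrounds subtracted. The angular selection must contain the smeared signal. Like Refs. [7, 8], we work at tree level with free electrons.

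**Event sample:** For numerical values we use the exposure of Ref. [7]: 75 t on axis for 3.5 years per mode at 1.2 MW. The counts $N_\alpha$ in Table I are twice the on-axis entries in Table II of Ref. [9], which refer to half this time. In this benchmark we take the flavour fractions to be independent of energy, and we neglect the threshold and terms of order $m_e/T$. The distribution in $u$ is then $A+Bu^2$ in the SM, with

$$
W_\alpha=\frac{N_\alpha}{a_1^2+a_2^2/3},\qquad A=\sum_\alpha W_\alpha a_1^2,\qquad B=\sum_\alpha W_\alpha a_2^2. \tag{5}
$$

The $Z'$ replaces $A$ by $A+A'\delta+W\delta^2$ and $B$ by $B+B'\delta+W\delta^2$. Here $A'=2\sum W_\alpha a_1$, $B'=2\sum W_\alpha a_2$ and $W=\sum W_\alpha$.

| | $j=+$ | $j=-$ |
|---|---|---|
| $N_\alpha$ for $\nu_\mu,\bar\nu_\mu,\nu_e,\bar\nu_e$ | 27248, 2476, 2894, 384 | 4050, 20270, 1258, 830 |
| $N=\sum N_\alpha$ | 33002 | 26408 |
| $W_\alpha/10^3$ | 301.0, 32.07, 5.257, 1.666 | 44.74, 262.6, 2.285, 3.600 |
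| $(A,B)/10^3$ | 26.53, 19.43 | 18.56, 23.55 |
| $(A',B',W)/10^3$ | −139.3, 126.0, 340.0 | 101.6, −114.9, 313.2 |
| $r=B/A$ | 0.7323 | 1.2687 |
| $\lambda_L,\lambda_R$ | 5.07, 6.67 | −4.68, −5.68 |
| $\rho_L,\rho_R$ | −4.84, 1.89 | −2.51, 4.91 |

*Table I. Benchmark inputs. The quantities $\lambda_{L,R}$ and $\rho_{L,R}$ are the derivatives of $\ln r$ and $\ln N$ with respect to the left- and right-handed electron couplings. For the vector shift (4) the relevant combination is $\lambda=\lambda_L+\lambda_R$.*

## IV. Results

### A. A sum rule for the two modes

The recoil spectrum in mode $j$ is

$$
n_j(T)=\int_{E_0(T)}^{E_{\max}}\phi_j(E)f_j(T,E)\,dE,\qquad E_0=\tfrac12\Big(T+\sqrt{T^2+2m_eT}\Big). \tag{6}
$$

It does not involve the angular response. Fix a hypothesis for $\delta(T)$, with any $Z'$ mass. Differentiating Eq. (6) gives

$$
\phi_j(E_0)\,E_0'\,f_j(T,E_0)=-n_j'(T)+\int_{E_0}^{E_{\max}}\phi_j(E)\,\partial_Tf_j(T,E)\,dE. \tag{7}
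$$

At $E=E_0$ the bracket in Eq. (3) equals $[a_1-a_2m_e/(2E+m_e)]^2$. For $T\ge50$ MeV this stays away from zero whenever $|\delta|\le0.2$, which includes the SM. Equation (7) is thus a Volterra equation of the second kind with a bounded kernel. Its Neumann series converges to a unique solution $\hat\phi_j$. Under the correct hypothesis, $\hat\phi_j=\phi_j$ at all energies that contribute above threshold.

The true recoil angle satisfies $\cos\theta=(1+m_e/E)\sqrt{T/(T+2m_e)}$. The measured spectrum and the hypothesis therefore fix the Legendre moments

$$
M_{lj}(T)=\frac1{n_j(T)}\int_{E_0}^{E_{\max}}\hat\phi_j\,f_j\,P_l(\cos\theta)\,dE. \tag{8}
$$

Let $\vartheta$ be the angle between the true and reconstructed directions. Averaging the addition theorem over the azimuth of this deflection gives

$$
\langle P_l(\cos\theta_{\rm rec})\rangle=K_l(T)P_l(\cos\theta),\qquad K_l=\langle P_l(\cos\vartheta)\rangle .
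$$

The unknown factor $K_l(T)$ depends neither on $E$ nor on the mode. Eliminating it gives our first result.

**Sum rule.** *Under the correct hypothesis, for all fluxes and angular responses allowed in Sec. III,*

$$
\langle P_l(\cos\theta_{\rm rec})\rangle_{+,T}\;M_{l-}(T)=\langle P_l(\cos\theta_{\rm rec})\rangle_{-,T}\;M_{l+}(T) \tag{9}
$$

*for every $l\ge1$ and every $T$ populated in both modes.*

No small-angle approximation has been made. The derivation also applies to chiral or flavour-dependent couplings, such as those of $L_\mu-L_e$.

From now on we use $l=1$ and drop terms of order $m_e/T$. Define

$$
\tilde u=\frac{T(1-\cos\theta_{\rm rec})}{m_e}\simeq\frac{E_e\theta_{\rm rec}^2}{2m_e}.
$$

Its mean at fixed $T$ and $E$ is $u+\epsilon(T)$, where $\epsilon=T(1-K_1)/m_e$. Let $\hat u_j(T)$ be the mean of $u$ computed from $\hat\phi_j$. Equation (9) becomes

$$
D(T)\equiv\big[\langle\tilde u\rangle_{+,T}-\hat u_+(T)\big]-\big[\langle\tilde u\rangle_{-,T}-\hat u_-(T)\big]=0. \tag{10}
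$$

It is essential that the modes be compared at fixed $T$. An rms deflection of $1^\circ$ gives $\epsilon=0.30\,T/\mathrm{GeV}$. If one first sums over $T$, an unmodelled difference of 13 MeV between the two mean recoil energies shifts the difference of the means of $\tilde u$ by $3.9\times10^{-3}$. This equals the whole signal at the limit found below.

For constant flavour fractions, the SM prediction $\hat u$ has a closed form. The functions $n$ and $n\hat u$ are multiplicative convolutions of the same flux with $1+r(1-y)^2$ and $(1-y)[1+r(1-y)^2]$. The Mellin transform of the first kernel is

$$
f^*(s)=\frac{\Lambda(s)}{s(s+1)(s+2)},\qquad \Lambda(s)=(s+1)(s+2)+2r .
$$

The flux cancels from the ratio of the transforms of $n\hat u$ and $n$:

$$
1-\frac{f^*(s+1)}{f^*(s)}=\frac{(s+2)(s+3)+6r}{(s+3)\Lambda(s)}=\frac{\zeta}{s+3}+\frac{(1-\zeta)s+2}{(s+\frac32)^2+\omega^2}, \tag{11}
$$

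where $\zeta=3r/(1+r)$ and $\omega^2=2r-\frac14$. Inverting this gives

$$
\hat u(T)=\frac1{n(T)}\int_0^\infty\ell(t)\,n(Te^t)\,dt,\qquad
\ell(t)=\zeta e^{-3t}+e^{-3t/2}\Big[(1-\zeta)\cos\omega t+\frac{1+3\zeta}{2\omega}\sin\omega t\Big]. \tag{12}
$$

Only recoil energies above $T$ enter, so nothing has to be extrapolated below threshold.

### B. Absence of degenerate regions

With the fluxes and the response left free, one must ask whether the SM could imitate a $Z'$. If it could, $D(T)$ evaluated under the SM hypothesis would vanish. We now show that it does not.

Consider first the contact regime $m_{Z'}^2\gg2m_eE$, in which $\delta$ is constant. We suppress the mode label and allow energy-dependent flavour fractions. The true event density is $a(E)[1+r(E)u^2]$ with $a\ge0$, while the SM predicts the ratio $r_0(E)$. Let

$$
R(T)=n(T)\big[\langle u\rangle_T-\hat u(T)\big],
$$

so that $D=R_+/n_+-R_-/n_-$.

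**Sign theorem.** *Let $r_0$ be continuous with $\frac18<r_1\le r_0(E)\le r_2$, and put $\omega_i^2=2r_i-\frac14$. Suppose that*

$$
\frac{r_2}{r_1}\,\gamma<1,\qquad \gamma\equiv\frac{\omega_2}{\omega_1}\,e^{-\pi/(2\omega_2)}. \tag{13}
$$

*If $r-r_0$ has one strict sign on the support of the flux, then $R(T)$ has that sign wherever $n(T)>0$.*

*Proof.* Write the SM fit to $n$ as $(a+\psi)(1+r_0u^2)$. Set $\beta=(r-r_0)a$ and $\chi=\beta-r_0\psi$. Equality of the true and fitted spectra reads

$$
\int_T^\infty\psi\,dE=\int_T^\infty\chi u^2\,dE .
$$

Three derivatives in $T$ give $\chi=E^2\psi''/2$, that is,

$$
\tfrac12E^2\psi''+r_0\psi=\beta,\qquad \psi=\psi'=0\ \text{ at } E_{\max}. \tag{14}
$$

Next, $R=\int_T^\infty(\chi u^3-\psi u)\,dE$. Integrate the first term twice by parts, using $\partial_E^2(E^2u^3/2)=1-y^3$. The boundary terms vanish, and

$$
R(T)=\int_T^\infty\psi(E)\,(y-y^3)\,dE. \tag{15}
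$$

The solution of Eq. (14) is

$$
\psi(E)=\int_E^\infty\frac{2\beta(E')}{E'}\,\xi_{E'}\Big(\ln\frac{E'}E\Big)\,dE',
$$

where $\xi=\xi_{E'}$ obeys

$$
\ddot\xi+\dot\xi+2r_0(E'e^{-t})\,\xi=0,\qquad \xi(0)=0,\quad\dot\xi(0)=1. \tag{16}
$$

Insert this in Eq. (15) and put $L=\ln(E'/T)$. The integral over $E$ becomes $T\int_0^L\xi(t)[1-e^{-2(L-t)}]\,dt$. One more integration by parts, with $\Xi(t)=\int_0^t\xi$, gives

$$
R(T)=4\int_T^\infty dE'\,\beta(E')\,\frac{T}{E'}\int_0^L\Xi_{E'}(t)\,e^{-2(L-t)}\,dt. \tag{17}
$$

It remains to show that $\Xi(t)>0$ for $t>0$, although $\xi$ oscillates. Let $0=t_0<t_1<\dots$ be the zeros of $\xi$. Put $v_k=|\dot\xi(t_k)|$ and $S_k=\int_{t_k}^{t_{k+1}}|\xi|\,dt$. Integrating Eq. (16) between consecutive zeros gives $v_k+v_{k+1}=2\int r_0|\xi|\,dt$. Hence

$$
\frac{v_k+v_{k+1}}{2r_2}\le S_k\le\frac{v_k+v_{k+1}}{2r_1}. \tag{18}
$$

The function $h=e^{t/2}\xi$ satisfies $\ddot h+(2r_0-\frac14)h=0$. Between two zeros, $|h|$ is concave and has a single maximum $h_*$. Multiplying the equation by $\dot h$ and integrating on each side of the maximum yields

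$$
|\dot h(t_k)|\ge\omega_1h_*,\qquad |\dot h(t_{k+1})|\le\omega_2h_* .
$$

Sturm's comparison theorem gives $t_{k+1}-t_k\ge\pi/\omega_2$. Since $\dot\xi=e^{-t/2}\dot h$ at a zero, it follows that $v_{k+1}\le\gamma v_k$. Equations (18) and (13) then imply $S_{k+1}\le\gamma(r_2/r_1)S_k<S_k$.

The lobes of $\xi$ alternate in sign, start with a positive one, and decrease in area. Therefore $\Xi>0$, and Eq. (17) proves the claim. ∎

Condition (13) is automatic for constant flavour fractions. It also holds if $r_0(E)$ varies arbitrarily within $[0.5,1]$ or within $[0.85,1.5]$, where its left side is 0.93 and 0.94, respectively. These intervals contain the two values in Table I, as well as those of pure $\nu_\mu$ and $\bar\nu_\mu$ beams, 0.73 and 1.38.

Whenever the $Z'$ moves $r_+(E)$ and $r_-(E)$ in opposite directions, the two terms in $D$ add. Then $D(T)$ is nonzero and has the same sign at every $T$, for every flux and every angular response.

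For the composition of Table I, the sign of $r-r_0$ is that of

$$
\delta\,[AB\lambda+(A-B)W\delta],
$$

to all orders in $\delta$. The nonzero roots are $\delta=-2.51$ for $j=+$ and $\delta=-2.90$ for $j=-$. The two shifts are thus opposite for every $\delta\neq0$ outside the closed interval between these roots. Inside that interval both rates exceed the SM by a factor above 90.

An exact degeneracy is also absent at any finite mass, under three further assumptions: the flavour fractions are those of Table I, both fluxes extend to the same $E_{\max}$, and $0<|\delta(E_{\max})|<0.16$.

To see this, note that $R$ is linear in the event density and vanishes for the SM shape. From the density at energy $E$, subtract the multiple of the SM shape that agrees with it at $T=E$. The remainder is proportional to $b\,u+O(u^2)$, with

$$
b=-E\,(A'+2W\delta)\,\frac{d\delta}{dT}\bigg|_{T=E}.
$$

By Eq. (12) and $\ell(0)=1$, it contributes $bu^2-\frac12bu^2+O(u^3)$ to $R$. For $T$ near $E_{\max}$ all contributing values of $u$ are small, so $R$ has the sign of $b(E_{\max})$. By Table I this sign differs between the modes, and hence $D\ne0$. This endpoint argument establishes only that the hypotheses are distinct. The statistical power comes from the bulk of the spectrum, which we consider next.

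### C. Sensitivity of the sum rule

We now use the benchmark of Sec. III. Let $p_j=n_j/N_j$, and define

$$
\Delta=\int q(T)D(T)\,dT,\qquad q=\frac{2p_+p_-}{p_++p_-},\qquad w_j=\frac q{p_j}. \tag{19}
$$

In practice $D$ is evaluated in bins of $T$. For smooth spectra and smooth $\epsilon(T)$, the offset left in each bin is of second order in its width.

By Eqs. (10) and (12), one additional event in mode $j$ changes $\Delta$ by $\pm\varphi_j/N_j$, where

$$
\varphi_j=w_j(T)\,[\tilde u-\epsilon(T)]-\int_0^\infty w_j(Te^{-t})\,e^{-t}\ell_j(t)\,dt. \tag{20}
$$

Fluctuations of $q$ do not contribute at this order, because they multiply $D=0$. For large samples the variance is therefore $\sigma_\Delta^2=\sum_j\langle\varphi_j^2\rangle/N_j$.

Suppose first that the two recoil spectra have the same shape and that the smearing, although unknown to the analyst, is small. Then $w_j=1$ and $\varphi_j=u-\bar u_j$, with

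$$
\bar u=\frac{6+3r}{4(3+r)},\qquad V\equiv{\rm Var}(u)=\frac{5+3r}{5(3+r)}-\bar u^2,\qquad \frac{d\bar u}{d\delta}=\frac{3r\lambda}{4(3+r)^2}. \tag{21}
$$

The values of $(\bar u,\,V,\,d\bar u/d\delta)$ are $(0.5491,\,0.0842,\,0.463)$ for $j=+$ and $(0.5743,\,0.0828,\,-0.541)$ for $j=-$. In the contact regime this gives

$$
\Delta=1.004\,\delta,\qquad\sigma_\Delta=2.38\times10^{-3},\qquad \chi^2=I_\Delta\delta^2,\qquad I_\Delta=1.77\times10^5 \tag{22}
$$

at leading order in $\delta$.

This is nearly the best possible with free fluxes. The logarithmic derivative of the event density with respect to $\delta$, or score, is $A'/A+\lambda\Pi$, where $\Pi=ru^2/(1+ru^2)$. A free normalization at each energy removes its mean. Even with perfectly measured angles, the Fisher information is therefore

$$
I_{\rm free}=\sum_jN_j\lambda_j^2\,{\rm Var}_j(\Pi),\qquad
{\rm Var}(\Pi)=\frac{r/3-1+r^{-1/2}\arctan\sqrt r}{1+r/3}-\frac{r^2}{(3+r)^2}. \tag{23}
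$$

The two variances are 0.01876 and 0.03317, so $I_{\rm free}=1.79\times10^5$ and $I_\Delta/I_{\rm free}=0.988$.

At finite mass put $z=2m_eE/m_{Z'}^2$. To first order, events of energy $E$ have their mean $u$ shifted by

$$
\frac{\delta(0)}N\int_0^1\frac{(u-\bar u)(A'+B'u^2)}{1+zy}\,dy .
$$

For a common distribution of events in $E$, the difference of the two modes is $\Delta=\delta(0)\langle P\rangle$, where

$$
P(z)=\int_0^1\frac{0.032-7.245y+19.910y^2-8.168y^3}{1+zy}\,dy. \tag{24}
$$

One finds $P=1.00$, 0.81, 0.50 and 0.17 at $z=0$, 0.25, 1 and 4. Setting $\chi^2=2.71$ gives the projected 90% C.L. limit for all charges:

$$
g_X\sqrt{\big|x_\Phi(x_\Phi+c_W^2x_H)\big|}<\frac{3.6\times10^{-4}}{\sqrt{\langle P\rangle}}\;\frac{m_{Z'}}{\rm GeV}. \tag{25}
$$

As an illustration, evaluating $P$ at the flux peak $E=2.5$ GeV gives $4.0$, $2.6$ and $2.2\times10^{-5}$ for $m_{Z'}\simeq100$, 50 and 25 MeV.

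The main departures from this benchmark can be quantified in the contact regime.

(i) *Unequal recoil spectra.* Let $|p_+-p_-|\le\mu\,(p_++p_-)$, so that $|w_j-1|\le\mu$. From $|\sin\omega t|\le\omega t$ we obtain

$$
\int_0^\infty e^{-t}|\ell|\,dt\le\frac\zeta4+\frac25|1-\zeta|+\frac2{25}(1+3\zeta)<1.2 .
$$

Also $\langle u^2\rangle^{1/2}<0.65$. The rms change of $\varphi_j$ is thus below $1.85\mu$, which is less than $6.5\mu\sqrt{V_j}$. In the $L^2$ space of events, $I_\Delta/I_{\rm free}$ is the squared cosine of the angle between $(\varphi_+/N_+,-\varphi_-/N_-)$ and the centred score. This angle is 0.11 for $w_j=1$. Hence

$$
I_\Delta\ge I_{\rm free}\cos^2\big(0.11+\arcsin6.5\mu\big)\qquad(\mu\le0.15). \tag{26}
$$

For $\mu=0.05$, meaning spectra that differ by up to about 10%, the limit on $g_X$ weakens by at most 5%. The sum rule itself holds for any $\mu$.

(ii) *Finite smearing.* Write $\tilde u=u+2\sqrt{ue}\cos\alpha+e$, where $e=T\vartheta^2/2m_e$ and $\alpha$ is uniformly distributed. Then $V$ increases by $\langle2u\epsilon+{\rm Var}(e|T)\rangle$. For a Gaussian response with constant $\epsilon=0.1$ or $0.3$, the limit weakens by a factor of 1.25 or 1.57. These correspond to rms deflections of 10 mrad and $1^\circ$ at 1 GeV. The smearing costs precision but introduces no bias.

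(iii) *Flavour fractions and energy scale.* A fractional change $\sigma_\alpha$ in one component moves $\bar u$ by $\sigma_\alpha(N_\alpha/N)(\bar u_\alpha-\bar u)$. Independent 10% errors on the six minority components add $8\times10^{-4}$ to $\sigma_\Delta$ in quadrature, which weakens the limit by 3%. A common energy-scale error multiplies only $\bar u_+-\bar u_-=-0.025$. An error of 2% therefore shifts $\Delta$ by $0.2\,\sigma_\Delta$.

### D. Comparison with the bin by bin analysis

To compare the methods on equal terms, we evaluate the statistic of Ref. [7] with the same inputs, without background or smearing. It uses four bins in $E_e\theta_e^2$, which we take to be of equal width, and a 5% normalization error in each mode.

For contact shifts $(\delta_L,\delta_R)$ of the electron couplings, minimizing over the two normalizations gives, at leading order,

$$
\chi^2_{\rm bin}=\sum_j\left[N_j(\lambda_L\delta_L+\lambda_R\delta_R)_j^2\,V^{(4)}_j+\frac{(\rho_L\delta_L+\rho_R\delta_R)_j^2}{0.05^2+1/N_j}\right]. \tag{27}
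$$

Here $V^{(4)}$ is the variance of $\Pi$ with $u^2$ replaced by its bin averages $(1,7,19,37)/48$. Its values are 0.01764 and 0.03131. For $B-L$ in a single mode at 100 MeV, this contact formula gives $g_X<(4.2\text{–}4.3)\times10^{-5}$, close to the $4.5\times10^{-5}$ reported in Ref. [7].

With both modes, Eq. (27) gives $\chi^2_{\rm bin}=1.75\times10^5\,\delta^2$ for a vector shift. The sum rule gives $1.77\times10^5\,\delta^2$ without using the flux shapes, the normalizations or the resolution. Table II shows the three U(1)$_X$ benchmarks of Ref. [7].

| $x_H$ | $(\delta_L,\delta_R)/\kappa$ in Ref. [7] | Limit from Eq. (27) | $\delta/\kappa$ with mixing | Limit from the sum rule | Ratio |
|---|---|---|---|---|---|
| $0$ | $(1,1)$ | 3.60 | $1$ | 3.59 | 1.00 |
| $-1$ | $(\frac14,0)$ | 10.1 | $0.23$ | 7.49 | 1.35 |
| $-3$ | $(\frac14,1)$ | 4.34 | $-1.31$ | 3.14 | 1.38 |

*Table II. Projected 90% C.L. limits on $g_X/m_{Z'}$ in the contact regime, in units of $10^{-4}\,\mathrm{GeV}^{-1}$. Here $x_\Phi=1$ and $\kappa=g_X^2/(2\sqrt2G_Fm_{Z'}^2)$. The gain in the last two rows is due to the mixing.*

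An analysis can reach further by assuming the relative normalization of the two modes, as Ref. [8] does through a shared nuisance parameter. The possible gain is bounded. Suppose that the fluxes were known exactly and that the flavour, $E$ and $T$ of every event were observed. With $\tau=a_2/a_1$, the Fisher information would be

$$
I_{\max}=4\sum_{j,\alpha}W_{j\alpha}\int_0^1\frac{(1+\tau u^2)^2}{1+\tau^2u^2}\,du
=4\sum_{j,\alpha}W_{j\alpha}\left[\frac43-\Big(1-\frac1\tau\Big)^2\Big(1-\frac{\arctan\tau}{\tau}\Big)\right]. \tag{28}
$$

The bracket equals 0.522, 0.432, 1.186 and 1.051 for $\nu_\mu$, $\bar\nu_\mu$, $\nu_e$ and $\bar\nu_e$. Thus $I_{\max}=1.29\times10^6$, whatever the spectra of the individual flavours.

Smearing, binning, backgrounds and nuisance parameters cannot increase the Fisher information. A finite mass multiplies the score by $1/(1+zy)\le1$. No analysis of these events therefore has an expected limit on $g_X\sqrt{|q_X|}$ below $2.2\times10^{-4}\,m_{Z'}/\mathrm{GeV}$. In the contact regime this is a factor $(I_{\max}/I_\Delta)^{1/4}=1.64$ below Eq. (25).

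## V. Conclusions

We have shown that $\nu-e$ scattering at DUNE ND can constrain a general U(1)$_X$ boson without a model of the flux spectra or of the angular resolution. Each recoil spectrum eliminates its own flux, and comparing the two modes at fixed recoil energy eliminates the response.

In the contact regime a $Z'$ violates the resulting sum rule with a definite sign at every recoil energy. The proof covers arbitrary fluxes and energy-dependent flavour fractions, provided that condition (13) holds and the two beams respond in opposite directions.

In the benchmark, the sum rule keeps 99% of the information available with free fluxes and equals the reach of the bin by bin method. It lies within a factor of 1.7 of the best contact limit obtainable from these events. Once $Z-Z'$ mixing is included, two of the four proposed interference patterns disappear, and the limits for $x_H=-1$ and $-3$ improve by factors of 1.35 and 1.38.

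The quoted limits are statistical projections at tree level. An application to data must still supply the flavour fractions, the efficiency, the energy response and the backgrounds, and it must include beam divergence and radiative corrections [15].
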